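\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}
\def\dens{\operatorname{dens}}
\def\id{\mathrm{id}}
\def\er{\mathbb R}
\def\en{\mathbb N}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}

\begin{document}
\title{On complemented copies of $\ell_1$ in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of C\'uth, Doucha and Wojtaszczyk that $\ell_1$ is isomorphic to a complemented subspace of $\F(M)$ for every infinite metric space $M$. We choose disjoint balls one at a time, paint them with two colours, and write down a projection from the balls of one colour. The argument treats all metric spaces alike and needs no theorem on copies of $c_0$, $\ell_1$ or $\ell_\infty$ in Banach spaces.
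\end{abstract}
\maketitle

\section*{Introduction}

Every metric space $M$ sits isometrically in a Banach space $\F(M)$, its Lipschitz-free space, on which Lipschitz maps defined on $M$ become linear operators. The definition is recalled in the next section. One of the few things known about all of these spaces at once is the following result of M.~C\'uth, M.~Doucha and P.~Wojtaszczyk \cite[Theorem 1]{cdw}. Our aim is to give a simpler proof of it.

\begin{thm}\label{t:main}
If $M$ is an infinite metric space and $X=\F(M)$, then
\begin{enumerate}[\upshape (i)]
\item $X$ has a complemented subspace isomorphic to $\ell_1$.
\end{enumerate}
Consequently,
\begin{enumerate}[\upshape (i)]\setcounter{enumi}{1}
\item no complemented subspace of a $\C(K)$ space is isomorphic to $X$;
\item $X^*$ fails to be weakly sequentially complete, and no $L_1$-predual is isomorphic to $X$;
\item the Gurari\u{\i} space is not isomorphic to $X$;
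\item $X$ is projectively universal: every separable Banach space is the image of $X$ under a bounded linear operator.
\end{enumerate}
\end{thm}

The proof in \cite{cdw} passes to the completion of $M$ and embeds $\ell_\infty$ into $\F(M)^*$ in four separate cases, one of which uses Ramsey's theorem. It then obtains (i) from a theorem of C.~Bessaga and A.~Pe{\l}czy\'nski \cite[Theorem 4]{bp}. For $M$ not uniformly discrete, a copy of $\ell_\infty$ in the space of bounded Lipschitz functions had been found by J.~A.~Johnson \cite{joh}.

Later proofs came with stronger conclusions. M.~C\'uth and M.~Johanis \cite{cj} made the copy of $\ell_\infty$ isometric, by a construction with three cases. P.~H\'ajek and M.~Novotn\'y \cite[Proposition 3]{hn} replaced $\ell_1$ by $\ell_1(\dens M)$, where $\dens M$ is the density character. F.~Albiac, J.~L.~Ansorena, M.~C\'uth and M.~Doucha \cite[Theorem 3.1]{aacd} added a uniform constant and extended the result to free $p$-spaces, with a separate theorem for isolated points.

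The simplest earlier proof that we know, and the closest to ours, is due to C.~Bargetz, J.~K\c{a}kol and D.~Sobota \cite[Section 3]{bks}. They start from an arbitrary family of disjoint balls, and put on each ball a bump whose height is governed by the distance from the centre to the complement. Such bumps need not span $\ell_\infty$. To finish, they use a theorem of Rosenthal to select a subfamily which does, a change of metric from \cite{wea} to pass from bounded Lipschitz functions to $\F(M)^*$, and a second theorem of Rosenthal to return to $\F(M)$.

We also start from disjoint balls, but use none of these three results. Each ball comes with an almost nearest point outside it, and the only obstacle is that this point may lie in another ball. If the balls are chosen one at a time, we can make sure that the other ball is an earlier one. Two colours then suffice to separate the two balls in every such conflict, and either colour class gives an explicit projection.

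With a different selection step the method also recovers the nonseparable result of \cite{hn}, with the constant of \cite{aacd}. This is not needed for Theorem~\ref{t:main}.

\begin{thm}\label{t:dens}
Let $M$ be an infinite metric space and $t>1$. There is a projection of norm at most $2t$ on $\F(M)$ whose range is $2t$-isomorphic to $\ell_1(\dens M)$.
\end{thm}

All Banach spaces are real. A \emph{ball} is a set $\{x\in M: d(x,y)\le r\}$ with a specified centre $y$ and radius $r>0$; it may consist of one point. The unit vectors of $\ell_1(\Gamma)$ are denoted by $e_\gamma$. An \emph{$L_1$-predual} is a Banach space whose dual is isometric to some $L_1(\mu)$.

\section{Basic facts about $\F(M)$}\label{s:basic}

Fix a point $0$ in a metric space $(M,d)$. The Lipschitz functions $f:M\to\er$ with $f(0)=0$, normed by the least Lipschitz constant, form the Banach space $\Lip_0(M)$. The space $\F(M)$ is the closed linear span in $\Lip_0(M)^*$ of the functionals $\delta_x:f\mapsto f(x)$. Clearly $\|\delta_x-\delta_y\|\le d(x,y)$.

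Apart from this inequality we need only the universal property: if $Y$ is a Banach space and $L:M\to Y$ is $C$-Lipschitz with $L(0)=0$, then there is a linear operator $\widehat L:\F(M)\to Y$ with $\|\widehat L\|\le C$ and $\widehat L\delta_x=L(x)$ for all $x\in M$. It holds because, for finite sums,
\[
\Big\|\sum_i a_iL(z_i)\Big\|
=\sup_{\varphi\in Y^*,\ \|\varphi\|\le1}\Big(\sum_i a_i\delta_{z_i}\Big)(\varphi\circ L)
\le C\Big\|\sum_i a_i\delta_{z_i}\Big\|.
\]

\section{Complemented embedding of $\ell_1$}

This section contains the whole proof of Theorem~\ref{t:main}. The first lemma says which configuration we are looking for. Projections of this form, made of disjointly supported functions and multiples of $\delta_y-\delta_x$, appear already in \cite[Remark 6]{cdw}; see also \cite[Lemma 4]{cj} and \cite[Section 3]{aacd}.

\begin{lemma}\label{l:proj}
Let $t>1$ and let $(B_\gamma)_{\gamma\in\Gamma}$ be pairwise disjoint balls in $M$, with centres $y_\gamma$, none of which contains $0$. Suppose that for each $\gamma\in\Gamma$ there is a point $x_\gamma\in M$ such that
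\begin{enumerate}[\upshape (a)]
\item $d(x_\gamma,y_\gamma)\le t\dist(y_\gamma,M\setminus B_\gamma)$,
\item $x_\gamma\notin B_\beta$ for every $\beta\in\Gamma$.
\end{enumerate}
Then there is a projection of norm at most $2t$ on $\F(M)$ whose range is $2t$-isomorphic to $\ell_1(\Gamma)$.
\end{lemma}

\begin{proof}
The function $f_\gamma:=\dist(\cdot,M\setminus B_\gamma)$ is $1$-Lipschitz, positive at $y_\gamma$ and zero outside $B_\gamma$. Define
\[
L:M\to\ell_1(\Gamma),\qquad L(x):=(f_\gamma(x))_{\gamma\in\Gamma}.
\]
Then $L(0)=0$, and $L$ is $2$-Lipschitz because $L(x)-L(y)$ has at most two nonzero coordinates. By (a), the formula
\[
Re_\gamma:=\frac{\delta_{y_\gamma}-\delta_{x_\gamma}}{f_\gamma(y_\gamma)}
\]
defines an operator $R:\ell_1(\Gamma)\to\F(M)$ with $\|R\|\le t$. We have $L(y_\gamma)=f_\gamma(y_\gamma)e_\gamma$ and, by (b), $L(x_\gamma)=0$. Hence $\widehat LR=\id$. It follows that $\frac12\|a\|\le\|Ra\|\le t\|a\|$ for $a\in\ell_1(\Gamma)$, and that $R\widehat L$ is a projection of norm at most $2t$ onto the range of $R$.
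\end{proof}

The second lemma finds the configuration.

\begin{lemma}\label{l:balls}
If $M$ is infinite and $t>1$, then some infinite sequence of balls and points satisfies the assumptions of Lemma~\ref{l:proj}.
\end{lemma}

\begin{proof}
Put $V_1:=M\setminus\{0\}$. Suppose that an infinite open set $V_n$ has been defined. It contains two disjoint balls, and for at least one of them, call it $B_n$, the set $V_n\setminus B_n$ is infinite. Let $y_n$ be the centre of $B_n$. As $\dist(y_n,M\setminus B_n)>0$, there is a point $x_n\in M\setminus B_n$ satisfying (a). Continue with the infinite open set
\[
V_{n+1}:=V_n\setminus(B_n\cup\{x_n\}).
\]

The balls obtained are pairwise disjoint and miss $0$. Each $x_n$ lies in at most one ball $B_k$, and if it does, then $k<n$. So we can paint $1,2,3,\dots$ in turn red or blue, giving $n$ the colour opposite to that of $k$ if $x_n\in B_k$, and red if there is no such $k$. Now $x_n\notin B_k$ whenever $n$ and $k$ have the same colour. Keeping the indices of a colour which occurs infinitely often, we get (b).
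\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemmas~\ref{l:proj} and~\ref{l:balls} give (i).

The other assertions are standard consequences. By (i), there is a bounded operator $Q$ from $X$ onto $\ell_1$. Every separable Banach space is a quotient of $\ell_1$ \cite[Theorem 2.3.1]{ak}, which gives (v). The adjoint $Q^*$ embeds $\ell_\infty$, and hence $c_0$, into $X^*$. In $c_0$ the sequence $(e_1+\dots+e_n)_{n\in\en}$ is weakly Cauchy and has no weak limit. Weak sequential completeness passes to closed subspaces, so $X^*$ does not have it.

On the other hand, every $L_1(\mu)$ is weakly sequentially complete \cite[Corollary III.C.14]{woj}. Thus no bounded operator maps an $L_1$-predual onto $X$, since its adjoint would embed $X^*$ into some $L_1(\mu)$. The $\C(K)$ spaces are $L_1$-preduals, by the representation theorems of Riesz and Kakutani \cite{kak}, and so is the Gurari\u{\i} space \cite{gur}. This proves (ii), (iii) and (iv).
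\end{proof}

\begin{remark}
The role of the colours can be seen in $M=\{0,1,2,\dots\}\subset\er$, with $B_n=\{n\}$ and $x_n=n-1$. If all the balls were kept, we would get $\widehat LRe_n=e_n-e_{n-1}$ for $n\ge2$. The colouring keeps every second ball, and the unwanted term disappears.
\end{remark}

\begin{remark}
Both devices in Lemma~\ref{l:balls} are old. The recursion is the usual way to find infinitely many disjoint open sets in an infinite Hausdorff space. The colouring is the easy case of the fact that, for any map without fixed points, three colours suffice to distinguish every point from its image \cite{be,kat}. Deleting $x_n$ from $V_{n+1}$ is what puts us in this easy case.
\end{remark}

\section{Complemented embedding of $\ell_1(\Gamma)$}

Here we prove Theorem~\ref{t:dens}. As in \cite{bks}, we use the fact that an infinite metric space $M$ has a family of $\dens M$ pairwise disjoint nonempty open subsets \cite[Theorem 8.1]{hod}. The balls are now given in advance, so a maximality argument takes the place of the colouring.

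\begin{proof}[Proof of Theorem~\ref{t:dens}]
Take pairwise disjoint balls $(B_\gamma)_{\gamma\in\Gamma}$ with $|\Gamma|=\dens M$. After discarding at most one, we may assume that they miss $0$. Choose points $x_\gamma\notin B_\gamma$ satisfying (a). Call a set $A\subset\Gamma$ \emph{free} if $x_\alpha\notin B_\beta$ for all $\alpha,\beta\in A$. By Lemma~\ref{l:proj}, it suffices to find a free set of cardinality $|\Gamma|$.

Zorn's lemma gives a maximal free set $A$. Put
\[
A':=\Big\{\gamma\in\Gamma: x_\gamma\in\bigcup_{\alpha\in A}B_\alpha\Big\}.
\]
Then $A'\cap A=\emptyset$, and since the balls are disjoint, $A'$ is free too. If $\gamma\notin A\cup A'$, then by maximality $B_\gamma$ contains a point $x_\alpha$ with $\alpha\in A$. There are at most $|A|$ such indices $\gamma$, so $|\Gamma|\le 2|A|+|A'|$. As $\Gamma$ is infinite, one of the free sets $A$, $A'$ has cardinality $|\Gamma|$.
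\end{proof}

\begin{thebibliography}{99}

\bibitem{aacd} F.~Albiac, J.~L.~Ansorena, M.~C\'uth and M.~Doucha, \emph{Embeddability of $\ell_p$ and bases in Lipschitz free $p$-spaces for $0<p\le1$}, J. Funct. Anal. \textbf{278} (2020), 108354; arXiv:1905.07201.

\bibitem{ak} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem{bks} C.~Bargetz, J.~K\c{a}kol and D.~Sobota, \emph{Continuous operators from spaces of Lipschitz functions}, arXiv:2405.09930.

\bibitem{bp} C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958), 151--164.

\bibitem{be} N.~G.~de Bruijn and P.~Erd\H{o}s, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Indag. Math. \textbf{13} (1951), 369--373.

\bibitem{cdw} M.~C\'uth, M.~Doucha and P.~Wojtaszczyk, \emph{On the structure of Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3833--3846. Statements are numbered as in arXiv:1505.07209.

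\bibitem{cj} M.~C\'uth and M.~Johanis, \emph{Isometric embedding of $\ell_1$ into Lipschitz-free spaces and $\ell_\infty$ into their duals}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3409--3421; arXiv:1604.04131.

\bibitem{gur} V.~I.~Gurari\u{\i}, \emph{Spaces of universal placement, isotropic spaces and a problem of Mazur on rotations of Banach spaces}, Sibirsk. Mat. Zh. \textbf{7} (1966), 1002--1013.

\bibitem{hn} P.~H\'ajek and M.~Novotn\'y, \emph{Some remarks on the structure of Lipschitz-free spaces}, Bull. Belg. Math. Soc. Simon Stevin \textbf{24} (2017), 283--304; arXiv:1606.03926.

\bibitem{hod} R.~Hodel, \emph{Cardinal functions I}, Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, 1--61.

\bibitem{joh} J.~A.~Johnson, \emph{Lipschitz spaces}, Pacific J. Math. \textbf{51} (1974), 177--186.

\bibitem{kak} S.~Kakutani, \emph{Concrete representation of abstract $(L)$-spaces and the mean ergodic theorem}, Ann. of Math. (2) \textbf{42} (1941), 523--537.

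\bibitem{kat} M.~Kat\v{e}tov, \emph{A theorem on mappings}, Comment. Math. Univ. Carolin. \textbf{8} (1967), 431--433.

\bibitem{wea} N.~Weaver, \emph{Lipschitz algebras}, second edition, World Scientific, 2018.

\bibitem{woj} P.~Wojtaszczyk, \emph{Banach spaces for analysts}, Cambridge Studies in Advanced Mathematics 25, Cambridge University Press, Cambridge, 1991.

\end{thebibliography}
\end{document}
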